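\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\newcommand{\net}{\mathscr{N}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\eop}{\hfill$\blacksquare$\par}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of the solvability criterion for\\
3-source 3-terminal sum-networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $3s/3t$ sum-network, three terminals of a directed acyclic network with
unit-capacity edges must each compute the sum of the symbols held by three
sources. Shenvi and Dey determined, for every finite field, when this is
possible. They also showed that linear codes suffice, that XOR codes suffice
whenever a binary solution exists, and that a connected nonsolvable network has
capacity $2/3$. We give a short proof of all these statements, in which the only
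result used without proof is Menger's theorem. Unless an elementary code already
solves the network, it splits into three independent pieces, each with two
sources and two terminals. Solving it then amounts to writing the $3\times3$
all-ones matrix as a sum of three $2\times 2$ blocks and a diagonal correction.
\end{abstract}

\begin{IEEEkeywords}
Network coding, function computation, sum-networks, transfer matrix
\end{IEEEkeywords}

\section{Introduction}
Network coding began with the discovery that a multicast network attains its
min-cut bound if its nodes may combine the symbols they receive~\cite{ACLY}.
Linear combinations are enough for this~\cite{LYC}, and the effect of a linear
code is recorded by its transfer matrix~\cite{KM}. When the terminals want a
function of several sources, even the simplest function, the sum over a finite
field, leads to a problem as hard as multiple unicast~\cite{RD}.

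This paper concerns sums with three sources and three terminals, the smallest
case in which connectivity does not imply solvability. It was settled by Shenvi
and Dey~\cite{SD} through a long case analysis. Our purpose is to prove their
theorems more simply.

\subsection{Standard definitions and earlier results}
A \emph{$3s/3t$ sum-network} $\net$ is a finite directed acyclic multigraph with
sources $s_1,s_2,s_3$ and terminals $t_1,t_2,t_3$. It is \emph{connected} if
every source has a path to every terminal. All fields below are finite.

\begin{definition}
In a \emph{$(k,n)$ code} over a field $F$, source $s_i$ holds $x_i\in F^k$, and
each edge carries an element of $F^n$ that is an arbitrary function of what its
tail holds or receives. The code is a \emph{solution} if every terminal can
compute $x_1+x_2+x_3$ for all inputs. The \emph{capacity} is the supremum of
$k/n$ over all solutions. The network is \emph{solvable over $F$} if it has a
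$(1,1)$ solution over $F$, and \emph{linearly solvable over $F$} if it has a
linear one. It is \emph{solvable} if it is solvable over some field, and
\emph{nonsolvable} otherwise.
\end{definition}

\begin{definition}
An \emph{XOR code} is a linear $(1,1)$ code in which each input of a node is
added, subtracted or ignored, so that all coefficients lie in $\{0,\pm1\}$. We
call $\net$ \emph{XOR solvable} if some XOR code delivers the sum as an identity
over the integers, and hence over every field.
\end{definition}

The following results are the closest to this paper.

$\bullet$ Ramamoorthy~\cite{R} showed that connectivity suffices if there are
only two sources or only two terminals.

$\bullet$ Rai and Dey~\cite{RD} showed that linear solvability is preserved when
all edges are reversed and sources and terminals trade places.

$\bullet$ Ramamoorthy and Langberg~\cite{RL} gave a connected nonsolvable
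$3s/3t$ network, found independently in~\cite{RDK}. They proved that two
edge-disjoint paths for every source-terminal pair are sufficient for
solvability. Their proof labels each node by the sources and terminals to which
it is connected, and goes through the possible patterns of labels.

$\bullet$ Rai, Dey and Shenvi~\cite{RDS} proved that every connected $3s/3t$
network has capacity at least $2/3$, and conjectured equality for the
nonsolvable ones.

$\bullet$ Shenvi and Dey~\cite{SD} proved Theorems~\ref{th:main}
and~\ref{th:binary} below, which include that conjecture. They classify networks
by the largest number of source-terminal pairs that one edge disconnects. Their
argument uses twelve lemmas, several levels of subcases, and the structure
theory of two-unicast networks from~\cite{SD2}.

$\bullet$ Song, Cai, Yuen and Feng~\cite{SYCF,SCYF} obtained a second
characterization, testable in linear time, from a theory of region graphs for
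three sources and any number of terminals. There solvability means linear
solvability over some finite field, so that characterization does not by itself
give parts B--D of Theorem~\ref{th:main}, or Theorem~\ref{th:binary}.

\subsection{Contribution of this paper}
The two theorems belong to~\cite{SD}. What is new is the proof that a network
without the stated obstructions can be solved. It has three steps.

1. A network that is not XOR solvable is split into three two-source
two-terminal pieces whose transfer matrices add
(Lemmas~\ref{lem:labels} and~\ref{lem:split}).

2. Every internal vertex of a piece is connected to both its sources and both
its terminals. For this reason two disjoint paths and three coding operations
can replace the two-unicast theory (Lemma~\ref{lem:piece}).

3. The off-diagonal entries of the transfer matrix are then automatically
correct, and the three diagonal entries can be adjusted independently. The
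adjustment fails in only one configuration, which yields the pair of edges in
the theorems (Lemma~\ref{lem:xor}).

Several ingredients are borrowed, although we prove them here. The vertex
labels, the greedy code, the separate treatment of edges that reach only one
terminal, and the first assertion of Lemma~\ref{lem:labels} come
from~\cite{R,RL}. Reversal comes from~\cite{RD}. Contracting parts of the line
graph is an idea of~\cite{FS}, also used in~\cite{SYCF,SCYF}. The three coding
operations imitate the folklore trick of swapping two registers with three XORs.
The impossibility arguments in Lemma~\ref{lem:converse} follow~\cite{SD,RDS},
and the coefficients in Lemma~\ref{lem:loose} are those of~\cite{SD} up to
scaling.

Section~\ref{sec:not} sets up notation, Section~\ref{sec:res} states the
theorems and lemmas, and Section~\ref{sec:proofs} proves them.
Section~\ref{sec:con} contains closing remarks.

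\section{Notation and new definitions}\label{sec:not}
From now on $\net$ is a connected $3s/3t$ sum-network; a network that is not
connected has no solution. An edge on no source-terminal path either carries a
constant or affects no terminal, so we delete all such edges. A set of edges
\emph{disconnects} $(s_i,t_j)$ if it meets every path from $s_i$ to $t_j$.

We work in the line graph $G$. Its vertices are the edges of $\net$ and six
further vertices, again called $s_i$ and $t_j$. It has an arc $ef$ if the head
of $e$ is the tail of $f$, an arc $s_ie$ if $e$ leaves $s_i$, and an arc $et_j$
if $e$ enters $t_j$ (and an arc $s_it_j$ if these are the same node of $\net$).
Thus $G$ is acyclic, no arc enters a source, and no arc leaves a terminal. In a
code, each vertex other than a source computes a single message from those of
its predecessors. We reserve the word \emph{edge} for $\net$.

A linear $(1,1)$ code is an assignment of weights to the arcs. Entry $(i,j)$ of
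its \emph{transfer matrix} is the coefficient of $x_i$ at $t_j$. It equals the
sum, over all $(s_i,t_j)$ paths, of the product of the weights on the path. We
say that the code \emph{realizes} this matrix. A linear solution is a code that
realizes the all-ones matrix $J$. Reversing all arcs transposes the transfer
matrix, and so preserves XOR solvability. Arcs not mentioned in the description
of a code have weight $0$.

\begin{definition}
For a vertex $v$ of $G$, let
\[
S(v)=\{i: s_i\text{ reaches }v\},\qquad T(v)=\{j: v\text{ reaches }t_j\},
\]
where every vertex reaches itself. We call $v$ a \emph{core vertex} if
$|S(v)|\ge2$ and $|T(v)|\ge2$. A labeling of the sources and terminals is
\emph{aligned} if, for every core vertex $v$, the sets $S(v)$ and $T(v)$ are
equal and have two elements.
\end{definition}

Both sets are nonempty. Along a path, $S$ can only grow and $T$ can only shrink.
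Every core vertex is an edge of $\net$. The other vertices are partitioned into
the six sets
\[
A_i=\{v:S(v)=\{i\}\},\qquad Z_j=\{v:T(v)=\{j\},\ |S(v)|\ge2\}.
\]

\begin{definition}
The \emph{reduced graph} $H$ is obtained from $G$ by contracting each $A_i$ to
$s_i$ and each $Z_j$ to $t_j$, discarding loops and keeping one of any set of
parallel arcs. An arc $s_kt_k$ of $H$ is called \emph{diagonal}.

Suppose that the labeling is aligned, and let $K_{ij}$ be the set of core
vertices with $S(v)=T(v)=\{i,j\}$. The \emph{piece} $H_{ij}$ is the subgraph of
$H$ induced by $K_{ij}\cup\{s_i,s_j,t_i,t_j\}$, with the diagonal arcs removed.
It is \emph{bare} if $K_{ij}=\emptyset$. It is \emph{narrow} if some vertex of
$K_{ij}$, called a \emph{bottleneck}, lies on all its source-terminal paths.
Otherwise it is \emph{wide}.
\end{definition}

\begin{definition}
Edges $e_1,e_2$ form a \emph{crossing pair} if, for some labeling of the sources
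and terminals,
\begin{itemize}
\item[] (C1) $e_1$ disconnects $(s_1,t_3)$ and $(s_3,t_1)$;
\item[] (C2) $e_2$ disconnects $(s_2,t_3)$ and $(s_3,t_2)$;
\item[] (C3) $\{e_1,e_2\}$ disconnects $(s_3,t_3)$;
\item[] (C4) no path contains both $e_1$ and $e_2$.
\end{itemize}
A crossing pair is always taken together with such a labeling. It is
\emph{tight} if $e_1$ disconnects $(s_1,t_1)$ or $e_2$ disconnects $(s_2,t_2)$,
and \emph{loose} otherwise.
\end{definition}

Every crossing pair satisfies
\begin{equation}\label{eq:ST}
S(e_1)=T(e_1)=\{1,3\},\qquad S(e_2)=T(e_2)=\{2,3\}.
\end{equation}
Indeed, (C1) puts $1$ and $3$ in $S(e_1)$ and in $T(e_1)$. If either set
contained $2$, then $e_1$ would lie on an $(s_2,t_3)$ path or an $(s_3,t_2)$
path, contrary to (C2) and (C4). The argument for $e_2$ is symmetric.

\section{Results}\label{sec:res}
Here are the main theorem of~\cite{SD} and its companion for the binary field.

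\begin{theorem}[Solvability; Shenvi and Dey]\label{th:main}
Let $\net$ be a connected $3s/3t$ sum-network.

A. $\net$ is nonsolvable if and only if, for some labeling of the sources and
terminals, there are edges $e_1,e_2$ such that
\begin{enumerate}
\item $e_1$ disconnects $(s_1,t_3)$;
\item $e_1$ disconnects $(s_3,t_1)$;
\item $e_2$ disconnects $(s_2,t_3)$;
\item $e_2$ disconnects $(s_2,t_2)$ and $(s_3,t_2)$;
\item $\{e_1,e_2\}$ disconnects $(s_3,t_3)$;
\item no path contains both $e_1$ and $e_2$.
\end{enumerate}

B. If $\net$ is solvable, it is linearly solvable over every field other than
$F_2$.

C. If $\net$ is solvable over $F_2$, an XOR code solves it over every field.

D. If $\net$ is nonsolvable, its capacity is $2/3$.
\end{theorem}

\begin{theorem}[The binary exception; Shenvi and Dey]\label{th:binary}
A connected $3s/3t$ sum-network is linearly solvable over every field other than
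$F_2$, but not solvable over $F_2$, if and only if, for some labeling, there are
edges $e_1,e_2$ such that
\begin{enumerate}
\item the source-terminal pairs disconnected by $e_1$ are precisely $(s_1,t_3)$
and $(s_3,t_1)$;
\item those disconnected by $e_2$ are precisely $(s_2,t_3)$ and $(s_3,t_2)$;
\item $\{e_1,e_2\}$ disconnects $(s_3,t_3)$;
\item no path contains both $e_1$ and $e_2$.
\end{enumerate}
\end{theorem}

The first three lemmas split the network and describe what each piece can do.

\begin{lemma}\label{lem:labels}
Suppose that $\net$ is not XOR solvable. Then $|S(v)|=|T(v)|=2$ for every core
vertex $v$, and two core vertices have the same $S$ if and only if they have the
same $T$. In particular, $\net$ has an aligned labeling.
\end{lemma}

\begin{lemma}\label{lem:split}
Suppose that the labeling is aligned.

(a) A matrix realized in $H$ is also realized in $G$, by an XOR code if the code
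in $H$ is one.

(b) For all $i,j$, the same sequences of core vertices occur on $(s_i,t_j)$
paths in $G$ as in $H$.

(c) $H$ is the arc-disjoint union of its three pieces and its diagonal arcs, and
every source-terminal path lies in one of these parts. Hence the parts can be
coded independently, and their transfer matrices, padded with zeros, add.
\end{lemma}

\begin{lemma}\label{lem:piece}
Suppose that the labeling is aligned, and put
$M(a,b)=\left(\begin{smallmatrix}a&1\\1&b\end{smallmatrix}\right)$.

(a) A bare piece realizes $M(0,0)$ by an XOR code.

(b) A piece that is not bare realizes $M(a,b)$ whenever $ab=1$, and realizes
$M(1,1)$ by an XOR code.

(c) A wide piece realizes $M(a,b)$ by an XOR code for all $a,b\in\{0,1\}$.
\end{lemma}

The other three lemmas classify all networks. The theorems follow directly from
them.

\begin{lemma}\label{lem:xor}
If $\net$ is not XOR solvable, it has a crossing pair.
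\end{lemma}

\begin{lemma}\label{lem:converse}
If $\net$ has a crossing pair, it is not solvable over $F_2$. If it has a tight
crossing pair, its capacity over every field is $2/3$.
\end{lemma}

\begin{lemma}\label{lem:loose}
If $\net$ has a loose crossing pair, it is linearly solvable over every field
other than $F_2$.
\end{lemma}

\section{Proofs}\label{sec:proofs}
We use one classical theorem and two well-known codes.

\emph{Menger's theorem}~\cite[Theorem 9.1]{Sch}. For vertex sets $X,Y$ in a
finite directed graph, the maximum number of vertex-disjoint paths from $X$ to
$Y$ equals the minimum size of a vertex set meeting every path from $X$ to $Y$.

\emph{The tree code.} Let $v$ be a core vertex, and fix scalars $c_i$ for
$i\in S(v)$ and $d_j$ for $j\in T(v)$. Take a tree directed from the sources in
$S(v)$ to $v$, and a tree directed from $v$ to the terminals in $T(v)$. By
acyclicity they share only $v$. Give weight $c_i$ to the tree arc leaving $s_i$,
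weight $d_j$ to the tree arc entering $t_j$, and weight $1$ to the other tree
arcs. Then $t_j$ obtains $d_j\sum_i c_ix_i$.

\emph{The greedy code}~\cite{R,RL}. For a set $I$ of two source indices, let
every vertex $v$ carry $\sum_{i\in I\cap S(v)}x_i$. At a vertex other than a
source, this is zero, or the symbol of one predecessor, or the sum of the
symbols of two predecessors. So it defines an XOR code that delivers
$\sum_{i\in I}x_i$ to every terminal.

\pf{Lemma~\ref{lem:labels}}
No vertex has $|S(v)|=|T(v)|=3$, since the tree code through it would be an XOR
solution.

Fix a two-element set $I$ and let $U=\{v:S(v)=I\}$. We claim that the vertices
of $U$ together reach at most two terminals. Suppose that they reach all three,
and say $I=\{1,2\}$. Use the greedy code for $I$ on the vertices that $s_3$ does
not reach, so that all of $U$ carries $x_1+x_2$. To a vertex that $s_3$ reaches,
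assign $x_1+x_2+x_3$ if it is reachable from $U$, and $x_3$ otherwise. A vertex
other than $s_3$ that is assigned $x_3$ can copy it from a predecessor. A vertex
that is assigned the full sum can either copy it, or else has one predecessor in
$U$ and one carrying $x_3$, and adds the two. This is an XOR solution, which
proves the claim.

By the claim, a core vertex with $|S(v)|=2$ has $|T(v)|=2$, and every core
vertex with the same $S$ has the same $T$. The reversed graph is not XOR
solvable either, so this also holds with $S$ and $T$ exchanged. Since every core
vertex has $|S(v)|=2$ or $|T(v)|=2$, the first two assertions follow.

Finally, $S(v)\mapsto T(v)$ is an injective partial map on the three two-element
subsets of $\{1,2,3\}$. Extend it to a permutation of these subsets. Taking
complements shows that it is induced by a permutation of the indices, and
relabeling the terminals accordingly gives an aligned labeling.
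\eop

\pf{Lemma~\ref{lem:split}}
No arc enters $A_i$ from outside, so $A_i$ is spanned by a tree directed away
from $s_i$. No arc leaves $Z_j$, so $Z_j$ is spanned by a tree directed towards
$t_j$. In particular, in $H$ no arc enters a source or leaves a terminal.

(a) Keep the weights of the arcs retained in $H$, and give weight $1$ to the
arcs of these six trees. Then every vertex of $A_i$ carries $x_i$, and $t_j$
obtains the sum of the weighted symbols entering $Z_j$, just as in $H$.

(b) An $(s_i,t_j)$ path of $G$ runs through $A_i$, then through zero or more
core vertices, and then through $Z_j$. So it contracts to a path of $H$.
Conversely, an $(s_i,t_j)$ path of $H$ extends to one of $G$ along the trees.

(c) If an arc joins two core vertices, their sets $S$ are nested and of size
two, hence equal. So the core vertices of a source-terminal path of $H$ all lie
in one set $K_{ij}$, and then both its ends have indices in $\{i,j\}$. Such a
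path lies in $H_{ij}$. A path without core vertices is a single arc $s_it_j$,
which is diagonal or lies in $H_{ij}$. Every arc is on a source-terminal path,
and different parts share no arc.
\eop

\pf{Lemma~\ref{lem:piece}}
Let the piece be $H_{12}$. We must deliver $ax_1+x_2$ to $t_1$ and $x_1+bx_2$ to
$t_2$. By Lemma~\ref{lem:split}, each core vertex of the piece is reached from
both sources, and reaches both terminals, within the piece.

(a) The piece contains an $(s_1,t_2)$ path and an $(s_2,t_1)$ path. If it is
bare, these are single arcs, and we give them weight $1$.

(b) The tree code through any core vertex delivers $ax_1+x_2$ to $t_1$ and
$b(ax_1+x_2)$ to $t_2$. This is what is required when $ab=1$.

(c) If the arc $s_1t_2$ is present, use the same tree code and give this arc
weight $1-ab$. The arc $s_2t_1$ is treated symmetrically. So assume that both
are absent. Then every source-terminal path of the piece contains a core vertex.

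No single vertex meets all these paths. A core vertex does not, because the
piece is wide, and a source or terminal does not, because all four pairs are
joined. By Menger's theorem there are two vertex-disjoint source-terminal paths
$P$ and $Q$. Let their first arcs be $su$ and $s'w$ respectively, so that $u$
and $w$ are core vertices. Fix a topological order, and choose the ordered pair
$(P,Q)$ with $u$ as early as possible. In particular $u$ precedes $w$.

If $u$ had a core predecessor, we could replace the arc $su$ by a path through
that predecessor. The new vertices would precede $u$ and therefore avoid $Q$,
contrary to the choice of $u$. Hence $s$ and $s'$ are both predecessors of $u$.

We need two links between $P$ and $Q$; see Fig.~\ref{fig:swap}. Take a path from
$s$ to $w$, and let $L$ be its part from its last vertex on $P$ onwards. Take a
path from $w$ to the end of $P$, let $z$ be its first vertex on $P$, and let
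$L'$ be its part from the last vertex on $Q$ before $z$ up to $z$. The interior
vertices of $L$ precede $w$, and those of $L'$ follow $w$. So the two interiors
are disjoint from each other and from $P\cup Q$. As $z$ follows $w$, it lies on
$P$ strictly after $u$ and strictly after the start of $L$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,x=1.5cm,y=1.3cm]
\node (s) at (0,1) {$s$};   \node (sp) at (0,0) {$s'$};
\node (u) at (1,1) {$u$};   \node (a) at (2,1) {$\bullet$};
\node (w) at (3,0) {$w$};   \node (c) at (4,0) {$\bullet$};
\node (z) at (5,1) {$z$};
\node (t) at (6.5,1) {end of $P$}; \node (tp) at (6.5,0) {end of $Q$};
\draw[->] (s) -- node[above]{$x$} (u);
\draw[->] (sp) -- node[right]{$y$} (u);
\draw[->] (u) -- node[above]{$r$} (a);
\draw[->] (a) -- node[above]{$r$} (z);
\draw[->] (z) -- node[above]{$p$} (t);
\draw[->] (sp) -- node[below]{$y$} (w);
\draw[->] (w) -- node[below]{$q$} (c);
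\draw[->] (c) -- node[below]{$q$} (tp);
\draw[->,dashed] (a) -- node[right]{$L$} (w);
\draw[->,dashed] (c) -- node[right]{$L'$} (z);
\end{tikzpicture}
\caption{The code in a wide piece. The link $L$ may start at $s$ or $u$, the
link $L'$ may start at $w$, and $z$ may be the end of $P$.}
\label{fig:swap}
\end{figure}

Let $x,y$ be the symbols of $s,s'$, and let $\Delta=\{x,y,x+y\}$. From any two
distinct members of $\Delta$, every member can be computed with coefficients in
$\{0,\pm1\}$. The forms $p$ and $q$ required at the ends of $P$ and $Q$ lie in
$\Delta$. Choose $r\in\Delta\setminus\{y,q\}$ and code as follows.
\begin{enumerate}
\item The vertex $u$ computes $r$ from $x$ and $y$. This is forwarded along $P$
until it arrives at $z$.
\item The link $L$ forwards the symbol of its first vertex, which is $x$ or $r$
and so differs from $y$. From this symbol and $y$, the vertex $w$ computes $q$.
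This is forwarded along $Q$ and $L'$.
\item The vertex $z$ computes $p$ from the distinct forms $r$ and $q$. This is
forwarded along the rest of $P$.
\end{enumerate}
Both terminals obtain the required forms.
\eop

\pf{Lemma~\ref{lem:xor}}
Take an aligned labeling, which exists by Lemma~\ref{lem:labels}. We try to
realize $J$ in $H$ by an XOR code. By Lemma~\ref{lem:piece} we may use $M(0,0)$
on each bare piece, $M(1,1)$ on each narrow piece, and any $M(a,b)$ with
$a,b\in\{0,1\}$ on each wide piece. All six off-diagonal entries of the total
matrix then equal $1$.

What remains to be chosen are the parameters $a,b$ of the wide pieces and the
weights of the diagonal arcs. Each of these affects just one diagonal entry, so
we may treat each entry $(k,k)$ separately. Consider the two pieces that contain
$s_k$ and $t_k$.
\begin{itemize}
\item If neither is narrow, an $(s_k,t_k)$ path is a diagonal arc or lies in a
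wide piece. Let that arc or piece contribute $1$, and let everything else
contribute $0$.
\item If exactly one is narrow, it contributes $1$. Let everything else
contribute $0$.
\item If both are narrow, they contribute $2$. Give the arc $s_kt_k$ weight
$-1$, provided that it exists.
\end{itemize}
Since $\net$ is not XOR solvable, Lemma~\ref{lem:split}(a) shows that this must
fail for some $k$, say $k=3$. Then $H_{13}$ has a bottleneck $e_1$, the piece
$H_{23}$ has a bottleneck $e_2$, and there is no arc $s_3t_3$.

All $(s_1,t_3)$ and $(s_3,t_1)$ paths of $H$ lie in $H_{13}$, all $(s_2,t_3)$
and $(s_3,t_2)$ paths lie in $H_{23}$, and every $(s_3,t_3)$ path lies in one of
the two. By Lemma~\ref{lem:split}(b), this gives (C1)--(C3). A path containing
both $e_1$ and $e_2$ would extend to a source-terminal path meeting both
$K_{13}$ and $K_{23}$, so (C4) holds too.
\eop

\pf{Lemma~\ref{lem:converse}}
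Consider any $(k,n)$ solution over $F$, linear or not. By~\eqref{eq:ST}, the
edges $e_1$ and $e_2$ carry functions $f(x_1,x_3)$ and $g(x_2,x_3)$.

Compare two inputs with different sums. Every terminal changes its output, and
a vertex other than a source can change only if a predecessor does. So each
terminal is the end of a path that starts at a changed source and along which
every message changes. This has two consequences.

(i) By (C1) and (C2), each of $f$ and $g$ changes when exactly one of its
arguments changes.

(ii) By (C1)--(C3), every path from a source to $t_3$ contains $e_1$ or $e_2$.
Hence the pair $(f,g)$ determines $x_1+x_2+x_3$.

For a $(1,1)$ solution over $F_2$, applying (i) twice gives $f(1,1)=f(0,0)$ and
$g(1,1)=g(0,0)$. The inputs $(0,0,0)$ and $(1,1,1)$ then contradict (ii).

Now let the pair be tight. By symmetry assume that $e_2$ disconnects
$(s_2,t_2)$. It also disconnects $(s_3,t_2)$, so comparing inputs with the same
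$x_1$ shows that $g$ determines $x_2+x_3$. By (ii), the pair $(f,g)$ determines
$x_1$. By (i) it then determines $x_3$, and hence $x_2$. Therefore
$|F|^{3k}\le|F|^{2n}$, that is, $k/n\le2/3$.

For the matching lower bound, let $s_i$ hold $(a_i,b_i)\in F^2$. Three uses of
the greedy code, one for each pair of sources, deliver
\[
b_1+a_2,\qquad (a_1-b_1)+a_3,\qquad (b_2-a_2)+b_3
\]
to every terminal. Adding the first symbol to the other two gives
$a_1+a_2+a_3$ and $b_1+b_2+b_3$. This is a $(2,3)$ solution.
\eop

\pf{Lemma~\ref{lem:loose}}
By Lemma~\ref{lem:converse}, $\net$ is not XOR solvable, so
Lemma~\ref{lem:labels} applies. Together with~\eqref{eq:ST}, it shows that a
core vertex has $S(v)=I$ if and only if $T(v)=I$, for $I=\{1,3\}$ and
$I=\{2,3\}$. The same must then hold for $I=\{1,2\}$. Thus the labeling of the
crossing pair is aligned, with $e_1\in K_{13}$ and $e_2\in K_{23}$.

Since $F\ne F_2$, there are nonzero $\alpha,\beta\in F$ with $\alpha+\beta=1$.
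Then
\[
J=
\begin{pmatrix}1/\alpha&0&1\\0&0&0\\1&0&\alpha\end{pmatrix}+
\begin{pmatrix}0&0&0\\0&1/\beta&1\\0&1&\beta\end{pmatrix}+
\begin{pmatrix}-\beta/\alpha&1&0\\1&-\alpha/\beta&0\\0&0&0\end{pmatrix}.
\]
Each term is a block $M(a,b)$ with $ab=1$. By Lemma~\ref{lem:piece}(b), the
pieces $H_{13}$ and $H_{23}$ realize the first two terms, and $H_{12}$ realizes
the third unless it is bare.

If $H_{12}$ is bare, it has the arcs $s_1t_2$ and $s_2t_1$. We show that $H$
also has the arcs $s_1t_1$ and $s_2t_2$, so that these four arcs realize the
third term. As the pair is loose, some $(s_1,t_1)$ path $R$ avoids $e_1$.
Suppose that $R$ contains a core vertex $v$, necessarily in $K_{13}$. Following
$R$ to $v$ and continuing to $t_3$ gives an $(s_1,t_3)$ path, so $v$ reaches
$e_1$ by (C1). Going from $s_3$ to $v$ and continuing along $R$ gives an
$(s_3,t_1)$ path, so $e_1$ reaches $v$. Since $v\ne e_1$, this contradicts
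acyclicity. Hence $R$ is the arc $s_1t_1$. The same argument with $e_2$ gives
the arc $s_2t_2$.

In both cases Lemma~\ref{lem:split} yields a linear solution of $\net$.
\eop

\pf{Theorem~\ref{th:main}}
Conditions 1--6 say that $e_1,e_2$ form a crossing pair in which $e_2$
disconnects $(s_2,t_2)$. The definition of a crossing pair is symmetric in the
indices $1$ and $2$, so these conditions can be met exactly when $\net$ has a
tight crossing pair.

{\bf Sufficiency:} If there is a tight crossing pair, the capacity over every
field is $2/3$ by Lemma~\ref{lem:converse}. So $\net$ is nonsolvable.

{\bf Necessity:} If there is none, then by Lemma~\ref{lem:xor} the network is
XOR solvable or has a loose crossing pair. By Lemma~\ref{lem:loose}, it is in
either case linearly solvable over every field other than $F_2$.

These two statements prove A, B and D. For C, a network solvable over $F_2$ has
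no crossing pair by Lemma~\ref{lem:converse}, and is therefore XOR solvable by
Lemma~\ref{lem:xor}.
\eop

\pf{Theorem~\ref{th:binary}}
In a crossing pair, \eqref{eq:ST} shows that $e_1$ can disconnect $(s_i,t_j)$
only if $i,j\in\{1,3\}$. It does not disconnect $(s_3,t_3)$, because a path
through $e_2$ avoids it. The symmetric statements hold for $e_2$. So conditions
1--4 say exactly that $e_1,e_2$ form a loose crossing pair.

{\bf Sufficiency:} Apply Lemmas~\ref{lem:converse} and~\ref{lem:loose}.

{\bf Necessity:} A network that is not solvable over $F_2$ has a crossing pair
by Lemma~\ref{lem:xor}. If the network is solvable over another field, that pair
is loose by Lemma~\ref{lem:converse}.
\eop

\section{Conclusion}\label{sec:con}
We have derived the theorems of Shenvi and Dey from Menger's theorem and a
splitting of the transfer matrix into three $2\times2$ blocks. The splitting
also explains the special role of the binary field. The only obstruction to XOR
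coding is a diagonal entry served by two narrow pieces and by nothing else. In a
linear solution both must contribute a nonzero amount to that entry, and $F_2$
is the only field in which $1$ is not a sum of two nonzero elements.

The splitting rests on the fact that two distinct two-element subsets of a
three-element set cover it. The argument therefore does not extend as it stands
to more sources or terminals.

\begin{thebibliography}{99}

\bibitem{ACLY}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,''
{\em IEEE Trans. Inform. Theory}, vol.~46, no.~4, pp.~1204--1216, 2000.

\bibitem{LYC}
S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,''
{\em IEEE Trans. Inform. Theory}, vol.~49, no.~2, pp.~371--381, 2003.

\bibitem{KM}
R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,''
{\em IEEE/ACM Trans. Networking}, vol.~11, no.~5, pp.~782--795, 2003.

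\bibitem{RD}
B.~K. Rai and B.~K. Dey, ``On network coding for sum-networks,''
{\em IEEE Trans. Inform. Theory}, vol.~58, no.~1, pp.~50--63, 2012;
arXiv:0906.0695.

\bibitem{SD}
S.~Shenvi and B.~K. Dey, ``On the solvability of 3-source 3-terminal
sum-networks,'' arXiv:1001.4137, 2010.

\bibitem{R}
A.~Ramamoorthy, ``Communicating the sum of sources over a network,'' in
{\em Proc. IEEE ISIT}, pp.~1646--1650, 2008.

\bibitem{RL}
A.~Ramamoorthy and M.~Langberg, ``Communicating the sum of sources over a
network,'' {\em IEEE J. Select. Areas Commun.}, vol.~31, no.~4, pp.~655--665,
2013; arXiv:1001.5319. Parts appeared at ISIT 2008, 2009 and 2010.

\bibitem{RDK}
B.~K. Rai, B.~K. Dey, and A.~Karandikar, ``Some results on communicating the sum
of sources over a network,'' in {\em Proc. NetCod}, 2009.

\bibitem{RDS}
B.~K. Rai, B.~K. Dey, and S.~Shenvi, ``Some bounds on the capacity of
communicating the sum of sources,'' in {\em Proc. IEEE Information Theory
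Workshop}, 2010.

\bibitem{SD2}
S.~Shenvi and B.~K. Dey, ``A simple necessary and sufficient condition for the
double unicast problem,'' in {\em Proc. IEEE ICC}, 2010; arXiv:0909.5268.

\bibitem{SYCF}
W.~Song, C.~Yuen, K.~Cai, and R.~Feng, ``Network coding for $3$s$/n$t
sum-networks,'' arXiv:1401.3941, 2014.

\bibitem{SCYF}
W.~Song, K.~Cai, C.~Yuen, and R.~Feng, ``On the solvability of $3$s$/n$t
sum-network---a region decomposition and weak decentralized code method,''
arXiv:1502.00762, 2015.

\bibitem{FS}
C.~Fragouli and E.~Soljanin, ``Information flow decomposition for network
coding,'' {\em IEEE Trans. Inform. Theory}, vol.~52, no.~3, pp.~829--848, 2006.

\bibitem{Sch}
A.~Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}
\end{document}
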